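# Antichains, Matchings and Subgroup Lattices of Finite Abelian $p$-Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which finite abelian $p$-groups have a subgroup lattice with the Sperner property. To the type $\lambda$ of the group we attach a nonnegative integer $\delta(\lambda)$. We show that, for every prime, the Sperner property forces $\delta(\lambda)=0$, or else $\delta(\lambda)=1$ with $|\lambda|$ even. We prove the converse for groups of even rank, of rank at most three, and of exponent at most $p^2$. This completes the classification in these cases. In particular, a group of even rank has the Sperner property exactly when it is homocyclic.

The proof locates the level at which inclusion matchings between consecutive orders of subgroups cease to exist. At most $3N$ of the abelian groups of order $p^N$ are left undecided. The results hold equally for modules over finite commutative chain rings.

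## 1. Introduction

The subject of this paper is Sperner's problem for the subgroups of a finite abelian group. One asks whether a family of subgroups, none containing another, can be larger than every family of subgroups of a fixed order. We begin with the setting and with what is known.

Let $\mathfrak o$ be a discrete valuation ring with prime element $\pi$ and residue field $\mathbb F_q$, and let
$$G=\mathfrak o/\pi^{\lambda_1}\oplus\cdots\oplus\mathfrak o/\pi^{\lambda_n},\qquad \lambda_1\geqslant\cdots\geqslant\lambda_n>0,\qquad N=|\lambda|.$$
We call $n$ the *rank* of $G$. Taking $\mathfrak o=\mathbb Z_p$ gives the finite abelian $p$-groups. Let $L$ be the lattice of submodules of $G$, and let the *level* $L_r$ consist of the submodules of length $r$. The lattice is *Sperner* if no antichain is larger than the largest level.

The lattice $L$ is a $q$-analog of a product of chains, and every product of chains is Sperner by de Bruijn, Tengbergen and Kruyswijk [1]. Butler [2] proved that the level sizes of $L$ are unimodal, as they are for a product of chains. The Sperner property, however, already fails for $\lambda=(2,1)$. Stanley [8] raised the question for *homocyclic* groups, those with $\lambda=(k^n)$, and Wang [9] proved the property for these when $p$ is large in terms of $k$ and $n$. The work closest to ours is that of Landjev and Rogachev [5], who took up the problem for non-free modules and solved it for the shapes $(k,1,\dots,1)$. See [6] for a related extremal problem. We know of no earlier criterion applying to general $\lambda$.

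Put $m=\lfloor n/2\rfloor$ and
$$\delta=\delta(\lambda)=(\lambda_1+\cdots+\lambda_m)-(\lambda_{m+1}+\cdots+\lambda_{2m}).$$
We call $\lambda$ *balanced* if $\delta=0$, or if $\delta=1$ and $N$ is even. In even rank the balanced shapes are the rectangles. In odd rank $2m+1\geqslant3$ they are
$$(k^{2m},c),\qquad\text{and, for odd }c,\qquad (k+1,k^{2m-1},c),\quad (k^{2m-1},k-1,c). \tag{1.1}$$
Our main result holds with no restriction on $q$.

**Theorem A.** *If $L$ is Sperner, then $\lambda$ is balanced. The converse holds if $n$ is even, if $n\leqslant3$, or if $\lambda_1\leqslant2$.*

For example, $\mathbb Z/p^{k+1}\oplus(\mathbb Z/p^k)^2$ has a Sperner subgroup lattice exactly when $k$ is odd.

Theorem A rests on a threshold for matchings between adjacent levels, stated as Theorem B in Section 3 and proved in Section 4. In even rank, the threshold is found by comparing upward and downward degrees. Odd rank is harder, because the sets violating Hall's condition do so by a relative amount that can be exponentially small in $\lambda_n$. We find such sets among the submodules for which a Horn-type inequality is an equality. Their sizes factor into counts of sublattices of $\mathfrak o^{m+1}$ and $\mathfrak o^m$, and this gives the required precision. Section 5 treats the case $\lambda_1\leqslant2$.

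Our classification is not complete. We do not prove the converse for the shapes (1.1) with $m\geqslant2$ and $\lambda_1\geqslant3$, although we expect it to be true. In each of the three families, $N$ and $k$ determine the shape, so at most $3N$ partitions of $N$ are affected.

## 2. The Lattice of Submodules

In this section we collect the tools that we need. General references are [3] for Sperner theory and [7, Chapter II] for finite $\mathfrak o$-modules.

The *type* $\mu$ and *cotype* $\nu$ of a submodule $M$ are the partitions describing $M$ and $G/M$. We pad them with zeros to $n$ parts, and a prime on a partition denotes its conjugate. The type of a submodule or quotient of a module is contained in the type of that module. Duality gives an order-reversing bijection $M\mapsto M^\perp$ of $L$ that exchanges type and cotype.

We write $M[\pi^h]$ for the kernel of $\pi^h$ on $M$. We put $t=q^{-1}\leqslant\frac12$ and $[a]=(q^a-1)/(q-1)$.

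### 2.1. Matchings

If $M\subset M'$ and $M'/M$ has length one, we call $M'$ an *upper neighbor* of $M$, and $M$ a *lower neighbor* of $M'$. Let $\nabla X$ be the set of upper neighbors of members of $X\subset L_r$. We say that $L_r$ is *matched* if $\#\nabla X\geqslant\#X$ for all $X\subset L_r$. By Hall's theorem, this means that some injection $L_r\to L_{r+1}$ sends each submodule to an upper neighbor.

We will usually verify this condition with a *flow*. If each member of $X$ distributes mass $1$ among its upper neighbors, and no submodule receives more than $1$, then $\#\nabla X\geqslant\#X$.

**Lemma 2.1.** *If $L_r$ is matched for all $r<N/2$, then $L$ is Sperner. If $L$ is Sperner, then $L_r$ is matched for $r=\lceil N/2\rceil-1$.*

*Proof.* The matchings and their duals partition $L$ into chains that all meet $L_{\lceil N/2\rceil}$. This proves the first statement.

The numbers $\#L_r$ are given by polynomials in $q$ that do not depend on $\mathfrak o$ [7, II.4]. Butler [2] showed that $\#L_r-\#L_{r-1}$ has nonnegative coefficients for $r\leqslant N/2$. Hence $L_{\lceil N/2\rceil}$ is a largest level. The second statement follows, since $X\cup(L_{r+1}\setminus\nabla X)$ is an antichain for every $X\subset L_r$. ∎

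The next lemma uses an invariance argument of the kind introduced by Kleitman, Edelberg and Lubell [4].

**Lemma 2.2.** *Let $N=2r+1$, and let $H\subset L_r$ be an $\operatorname{Aut}(G)$-orbit with $H^\perp\subset\nabla H$. If $\#\nabla X\geqslant\#X$ for every $X\subset L_r\setminus H$, then $L_r$ is matched.*

*Proof.* The function $\#\nabla X-\#X$ is submodular. So the union $X$ of its minimizers is a minimizer, and it is invariant under $\operatorname{Aut}(G)$.

Suppose that the minimum is negative. Then $X$ meets $H$, and therefore contains it. The set $C=L_{r+1}\setminus\nabla X$ is then disjoint from $H^\perp$. By the hypothesis applied to $C^\perp$, the members of $C$ have at least $\#C$ lower neighbors in all. None of these lies in $X$. Thus $\#L_{r+1}-\#\nabla X\leqslant\#L_r-\#X$. Since $\#L_r=\#L_{r+1}$, this is a contradiction. ∎

### 2.2. Two flags

The upper neighbors of $M$ correspond to the lines in the socle $A_1$ of $G/M$. On passing to an upper neighbor, the type gains one box and the cotype loses one.

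**Lemma 2.3.** *There are subspaces $A_1\supset A_2\supset\cdots$ and $0=B_0\subset B_1\subset\cdots\subset A_1$ with the following properties.*

1. *The cotype loses its box in a column $\geqslant g$ exactly for the lines in $A_g$. The type gains its box in a column $\leqslant h$ exactly for the lines in $B_h$.*
2. *For $g,h\geqslant1$ we have $\dim A_g=\nu'_g$ and $\dim B_h\leqslant n-\mu'_h$, with equality if $h\leqslant\lambda_n$.*
3. *If $g+h\leqslant\lambda_n+1$, then $B_h\subset A_g$.*

*Proof.* Let $A_g=A_1\cap\pi^{g-1}(G/M)$. Let $B_h$ be the image in $G/M$ of $P_h=\{v\in G[\pi^h]:\pi v\in M\}$.

The length of $\pi^{g-1}(G/M)$ counts the boxes of $\nu$ in columns $\geqslant g$. The length of $M[\pi^h]$ counts the boxes of $\mu$ in columns $\leqslant h$. This gives (1).

The dimension of $A_g$ is clear. Multiplication by $\pi$ maps $P_h$ into $M[\pi^{h-1}]$ with kernel $G[\pi]$, and it is surjective when $h\leqslant\lambda_n$. Since $B_h\cong P_h/M[\pi^h]$, we obtain (2). Under the hypothesis of (3) we have $G[\pi^h]\subset\pi^{g-1}G$, which proves (3). ∎

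Applying the lemma to $M^\perp$ describes the lower neighbors of $M$ as the lines in a space $A_1^*$, with subspaces $A_h^*$ and $B_g^*$:

- The type loses a box in a column $\geqslant h$ for the lines in $A_h^*$, and $\dim A_h^*=\mu'_h$.
- The cotype gains a box in a column $\leqslant g$ for the lines in $B_g^*$, and $\dim B_g^*\leqslant n-\nu'_g$, with equality if $g\leqslant\lambda_n$.
- If $g+h\leqslant\lambda_n+1$, then $B_g^*\subset A_h^*$.

### 2.3. Counting sublattices

For a partition $\gamma$ with at most $d$ parts, put
$$D_g(\gamma)=[\gamma'_g]-[\gamma'_{g+1}],\qquad U_g^d(\gamma)=[d-\gamma'_g]-[d-\gamma'_{g-1}],$$
where $\gamma'_0=d$. Apply Lemma 2.3 to $(\mathfrak o/\pi^K)^d$ with $K$ large. It shows that a sublattice of $\mathfrak o^d$ of cotype $\gamma$ has $D_g(\gamma)$ upper neighbors and $U_g^d(\gamma)$ lower neighbors whose cotype differs from $\gamma$ in column $g$. Since $G$ is a quotient of $\mathfrak o^n$, every $M\in L$ satisfies
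$$\#\{\text{lower neighbors of }M\text{ whose cotype gains a box in column }g\}\leqslant U_g^n(\nu). \tag{2.1}$$

Let $f_d(\gamma)$ be the number of sublattices of $\mathfrak o^d$ of cotype $\gamma$. If $\tilde\gamma$ is obtained from $\gamma$ by adding a box in column $g$, then double counting gives
$$f_d(\tilde\gamma)\,D_g(\tilde\gamma)=f_d(\gamma)\,U_g^d(\gamma). \tag{2.2}$$
Counting Hermite normal forms gives the classical formula
$$\sum_{|\gamma|=i}f_d(\gamma)=\binom{d+i-1}{i}_q=q^{(d-1)i}\binom{d+i-1}{i}_t. \tag{2.3}$$

## 3. The Main Theorem

If $n=1$, then $L$ is a chain and $\delta=0$, so from now on we assume $n\geqslant2$. The following result explains the role of $\delta$.

**Theorem B.** *Let $0\leqslant r<N$. If $L_r$ is matched, then*
$$2r<N-\delta. \tag{3.1}$$
*If $n$ is even or $n=3$, then conversely (3.1) implies that $L_r$ is matched.*

The inequality (3.1) holds at $r=\lceil N/2\rceil-1$ exactly when $\lambda$ is balanced, and it then holds at all smaller $r$. By Lemma 2.1, Theorem B therefore implies all of Theorem A except the converse for $\lambda_1\leqslant2$. That case is Theorem 5.2.

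We will use (3.1) in another form. Put
$$\ell=\lambda_{m+1}+\cdots+\lambda_n,\qquad c=\lambda_{2m+1},$$
with $c=0$ in even rank. Then $N=2\ell+\delta-c$, so (3.1) says that $r<\ell-c/2$.

**Remark 3.1.** If $G=\hat G/K$, then $L$ is the set of submodules of $\hat G$ containing $K$, which is closed upward. So $L_r$ is matched whenever level $r+\operatorname{len}K$ of $\hat G$ is matched.

## 4. Proof of the Main Theorem

We proceed in three stages. Subsection 4.1 excludes the levels $r\geqslant\ell$ in every rank and settles even rank. Subsection 4.2 excludes the levels $\ell-c/2\leqslant r<\ell$ in odd rank, using a counting result whose proof is postponed to Subsection 4.3. Subsection 4.4 constructs the matchings in rank three.

### 4.1. Even rank

**Proposition 4.1.** *For any $n\geqslant2$, if $\ell\leqslant r<N$, then $L_r$ is not matched.*

*Proof.* Let $X$ consist of the $M\in L_r$ with $\nu'_1\leqslant m$. It is nonempty because $N-r\leqslant\lambda_1+\cdots+\lambda_m$. Each member has at most $[m]$ upper neighbors.

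Let $M'\in\nabla X$ have cotype $\kappa$. If $\kappa'_1<m$, then all lower neighbors of $M'$ lie in $X$, and $\dim A_1^*\geqslant\dim B_1^*>m$. If $\kappa'_1=m$, then its lower neighbors in $X$ are the lines outside $B_1^*$, which is a proper subspace of dimension $n-m\geqslant m$. In both cases $M'$ has at least $q^m>[m]$ lower neighbors in $X$. Hence $\#\nabla X<\#X$. ∎

**Proposition 4.2.** *If $n=2m$ and $r<\ell$, then $L_r$ is matched.*

*Proof.* The cotype of any $M\in L_r$ has $u>m$ nonzero parts. Let $M$ spread its mass evenly over the upper neighbors that shorten the smallest of these parts. There are at least $q^{u-1}$ of them.

Suppose that $M'$ receives mass and that its cotype $\kappa$ has $v$ nonzero parts, so that $v\geqslant m$. There are two kinds of senders.

The first kind has cotype $\kappa$ with an extra part $1$. By (2.1) there are at most $[n-v]$ of these, each sending at most $q^{-v}$.

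The second kind has cotype $\kappa$ with $\kappa_v$ increased by one. This requires $v>m$ and $\kappa_{v-1}>\kappa_v$. There are at most $q^{n-v}$ of these, each sending at most $q^{1-v}$.

The total received is at most $[m]q^{-m}<1$ if $v=m$, and at most $t^2+t<1$ if $v>m$. ∎

This proves Theorem B in even rank.

### 4.2. The obstruction in odd rank

Now let $n=2m+1$, so that $c=\lambda_n$. For $M$ of type $\mu$ and cotype $\nu$, put
$$\alpha(M)=(\nu_{m+1},\dots,\nu_n),\qquad \beta(M)=(\mu_{m+2},\dots,\mu_n).$$
The following is one of Horn's inequalities. We include a direct proof.

**Lemma 4.3.** *We have $\operatorname{len}M\geqslant\ell-|\alpha(M)|+|\beta(M)|$.*

*Proof.* Choose $P\supset M$ such that $G/P$ has type $(\nu_1,\dots,\nu_m)$. The image of $P$ in $G/\pi G$ has dimension at least $m+1$. Let $P_0\subset P$ be generated by $m+1$ elements with independent images. Then $G/P_0$ has $m$ generators, so $\operatorname{len}P_0\geqslant\ell$. Containment of types gives
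$$\operatorname{len}P_0\leqslant\operatorname{len}P-|\beta(P)|\leqslant\operatorname{len}M+|\alpha(M)|-|\beta(M)|. \qquad∎$$

By a *pair* we mean partitions $(\alpha,\beta)$ with at most $m+1$ and $m$ parts respectively. Its *width* is $\alpha_1+\beta_1$. Let $S(\alpha,\beta)$ be the set of $M$ with $\alpha(M)=\alpha$ and $\beta(M)=\beta$ for which Lemma 4.3 is an equality.

The sum of the $m+1$ smallest cyclic summands of $G$ lies in $S(\varnothing,\varnothing)$, so $\sigma=\#S(\varnothing,\varnothing)$ is positive. Define
$$w(\alpha,\beta)=\sigma\,q^{-m|\alpha|}f_{m+1}(\alpha)\;q^{-(m+1)|\beta|}f_m(\beta).$$
If the largest part of $\beta\neq\varnothing$ has multiplicity $s$, put $\tau(\beta)=t+\cdots+t^s$. Let $\beta^+$ be $\beta$ with its first part increased by one. By (2.2),
$$w(\alpha,\beta^+)=t\,\tau(\beta)\,w(\alpha,\beta). \tag{4.1}$$

Call a member of $\nabla S(\alpha,\beta)$ *regular* if it lies in $S(\tilde\alpha,\tilde\beta)$ for a pair of width at most $c$ obtained by deleting a box from $\alpha$ or adding a box to $\beta$. Let $E(\alpha,\beta)$ be the set of the remaining members.

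**Proposition 4.4.** *Let $(\alpha,\beta)$ be a pair.*

*(a) If its width is less than $c$, then $\#S(\alpha,\beta)=w(\alpha,\beta)$ and $E(\alpha,\beta)$ is empty.*

*(b) If its width is $c$ and $\beta\neq\varnothing$, then $\#S(\alpha,\beta)\leqslant w(\alpha,\beta)$.*

*(c) If in (b) we also have $\alpha_1\geqslant\alpha_2+2$, then*
$$\#S(\alpha,\beta)-\#E(\alpha,\beta)\geqslant(1-\tau(\beta))\,w(\alpha,\beta).$$

We assume this for the moment.

*Proof of the first assertion of Theorem B.* By Proposition 4.1, it remains to show that $L_r$ is not matched when $n$ is odd and $r=\ell-j$ with $1\leqslant j\leqslant c/2$.

Put $b=0$ if $j=1$, and $b=\lceil j/2\rceil$ otherwise. Then $b<j$, so $j+b<c$. Consider the sets of pairs
$$\mathcal I=\{|\beta|\leqslant b,\ |\alpha|=j+|\beta|\},\qquad \mathcal J=\{|\beta|\leqslant b+1,\ |\alpha|=j-1+|\beta|\}.$$
Let $X\subset L_r$ be the union of the $S(\alpha,\beta)$ over the pairs in $\mathcal I$ of width at most $c$. We will show that $\#X>\#\nabla X$.

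Let $a_i=\binom{m+i}{i}_t$ and $e_i=\binom{m+i-1}{i}_t$. By (2.3), the sum of $w$ over the pairs with $|\alpha|=i$ and $|\beta|=i'$ is $\sigma a_it^{2i'}e_{i'}$. Since $a_i-a_{i-1}=t^ie_i$, we get
$$F:=\sum_{\mathcal I}w-\sum_{\mathcal J}w=\sigma\Big(\sum_{i=0}^b t^{j+3i}e_ie_{j+i}-t^{2b+2}a_{j+b}e_{b+1}\Big). \tag{4.2}$$
If $j=1$, the only pair in $\mathcal I$ has width less than $c$. Parts (a) and (b) then give
$$\#X-\#\nabla X\geqslant F=\sigma te_1(1-ta_1)>0.$$

Now suppose that $j\geqslant2$. Pairs in $\mathcal I$ have width at most $j+2b\leqslant c+1$. Those of width at least $c$ are as follows.

- If $c>j+2b$, there are none.
- If $c=j+2b$, there is only $((j+b),(b))$, of width $c$.
- If $c=j+2b-1$, then $j\geqslant3$ is odd. The pair $((j+b),(b))$ has width $c+1$. The pairs of width $c$ are $((j+b-1,1),(b))$ and, when $m\geqslant2$, $((j+b),(b-1,1))$.

Part (c) applies to each listed pair of width $c$. The regular neighbors belong to pairs in $\mathcal J$ of width at most $c$, and their number is bounded by (a) and (b). For each listed pair $(\alpha,\beta)$, the pair $(\alpha,\beta^+)\in\mathcal J$ has width greater than $c$, so its term may be dropped from that bound. Using (4.1), we obtain $\#X-\#\nabla X\geqslant F-R$, where
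$$R=\sum_{\mathcal I,\ \text{width }c}(1-t)\tau w+\sum_{\mathcal I,\ \text{width }c+1}(1-t\tau)w.$$

Put $w_0=w((j+b),(b))=\sigma t^{2b}a_1e_1$. In the first two cases, $R\leqslant(t-t^2)w_0$. For the third case, (2.2) gives
$$\frac{f_d((g,1))}{f_d((g+1))}=\frac{[d-1]}{q^d}<\frac{t^2}{1-t}\qquad(g\geqslant2).$$
For $g=1$ the ratio is smaller by the factor $1+t$, which compensates for $\tau((1,1))=t(1+t)$. So each pair of width $c$ contributes at most $t^3w_0$, and $R\leqslant(1-t^2+2t^3)w_0\leqslant w_0$. In all cases,
$$R\leqslant\theta w_0,\qquad \theta=\begin{cases}t-t^2&\text{if }j\text{ is even},\\ 1&\text{if }j\text{ is odd}.\end{cases}$$

It remains to compare $F$ with $\theta w_0$. The $e_i$ are nondecreasing, and
$$e_1<2,\qquad a_1=1+te_1,\qquad a_1e_1=(1+t)e_2.$$
We also have $a_i\leqslant\frac74a_1$, because $\prod_{s\geqslant2}(1-t^s)\geqslant\frac34\cdot\frac78\cdot\frac78>\frac47$. Keeping only the terms $i=0,1$ of the sum in (4.2), and using $b+1\leqslant j$, we find
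$$\frac{F-\theta w_0}{\sigma t^je_j}\geqslant1+t^3e_1-t^{2b-j}\Big(\tfrac74t^2(1+te_1)+(1+t)\theta\Big).$$
For even $j$, the right side exceeds $1-t-\frac74t^2-\frac12t^3$. For odd $j$, it exceeds $1-t-t^2-\frac74t^3$. Both polynomials are nonnegative for $0\leqslant t\leqslant\frac12$. Hence $\#X>\#\nabla X$. ∎

### 4.3. Proof of Proposition 4.4

*Part (a).* Let $M\in S(\alpha,\beta)$. Lemma 2.3 gives $B_{\beta_1+1}\subset A_{\alpha_1+1}$. The first space has dimension at least $m$, and the second has dimension at most $m$. So they coincide. Call this space $W$. It follows that
$$\nu'_g=m+\alpha'_g\quad(1\leqslant g\leqslant\alpha_1+1),\qquad \mu'_h=m+1+\beta'_h\quad(1\leqslant h\leqslant\beta_1+1).$$
A line in $W$ adds a box to $\beta$ and fixes $\alpha$. A line outside $W$ deletes a box from $\alpha$ and fixes $\beta$. Thus every upper neighbor is regular.

Dually, $B^*_{\alpha_1+1}=A^*_{\beta_1+1}$, since both have dimension $m+1$. A line in this space adds a box to $\alpha$ and fixes $\beta$. A line outside it deletes a box from $\beta$ and fixes $\alpha$. Lemma 2.3(2) gives the following numbers of neighbors of $M$.

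| Neighbor | Change in column $g$ | Number |
|---|---|---|
| upper | $\alpha$ loses a box | $q^mD_g(\alpha)$ |
| lower | $\alpha$ gains a box | $U_g^{m+1}(\alpha)$ |
| upper | $\beta$ gains a box | $U_g^m(\beta)$ |
| lower | $\beta$ loses a box | $q^{m+1}D_g(\beta)$ |

By double counting and (2.2), the functions $\#S$ and $w$ obey the same recursion on pairs of width less than $c$. They agree at $(\varnothing,\varnothing)$, so (a) follows.

*Part (b).* For any submodule of cotype $\nu$, the lower neighbors that change $\alpha$ are the lines in $Y=B^*_{\nu_m}$. We have $\dim Y\leqslant m+1$.

Let $M'\in S(\alpha,\beta)$, where $\beta\neq\varnothing$ and the width is arbitrary. Put $h=\beta_1$ and $s=\beta'_h$. Let $\beta^-$ be $\beta$ with a box deleted from column $h$. The space $A_h^*$ has dimension $m+1+s$. A line in $A_h^*$ outside $Y$ fixes $\alpha$, so by Lemma 4.3 it must shrink $\beta$, necessarily to $\beta^-$. Therefore
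$$M'\text{ has at least }q^{m+1}[s]=q^{m+1}D_h(\beta)\text{ lower neighbors in }S(\alpha,\beta^-). \tag{4.3}$$

When $h\leqslant c$, Lemma 2.3 shows that a member of $S(\alpha,\beta^-)$ has at most $U_h^m(\beta^-)$ upper neighbors in $S(\alpha,\beta)$. Now (b) follows from (a) and (2.2) by induction on $|\beta|$.

*Part (c).* Put $g=\alpha_1$, $h=\beta_1$ and $s=\beta'_h$, so that $g+h=c$. Let $\alpha^-$ be $\alpha$ with its first part decreased by one. For $M\in S(\alpha,\beta)$ we have
$$B_h\subset A_{g+1}\subset A_g,$$
of dimensions $m-s$, $p$ and $m+1$, where $p=p(M)\leqslant m$.

Lines in $B_h$ give regular neighbors. Lines outside $A_{g+1}$ shrink $\alpha$, and by Lemma 4.3 they fix $\beta$, so they also give regular neighbors. Exactly $[m+1]-[p]$ upper neighbors lie in $S(\alpha^-,\beta)$. At most $[p]-[m-s]$ lie in $E(\alpha,\beta)$.

We claim that every $M'\in E(\alpha,\beta)$ has at least $q^m$ lower neighbors in $S(\alpha,\beta)$. Let $M'$ arise from $M$ through a line in $A_{g+1}$ outside $B_h$. Then $\alpha(M')=\alpha$, and $\beta(M')$ is either $\beta^+$ or $\beta$. In the first case the claim follows from (4.3).

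In the second case, column $h+1$ of the type of $M'$ has height $m+1$. Indeed, the inclusion $B_{h+1}\subset A_g$ shows that this column has height $m$ or $m+1$ for $M$. If the height is $m$, then $B_{h+1}=A_g$, and the new box goes into this column.

Thus the space $A^*_{h+1}$ of $M'$ has dimension $m+1$. Its lines outside $Y$ fix both $\alpha$ and $\beta$. One such line gives $M$, so there are at least $q^m$ of them. This proves the claim.

Write $\xi(M)=([m]-[p])/q^m\geqslant0$. Since $([m]-[m-s])/q^m=\tau(\beta)$, the claim gives
$$\#S(\alpha,\beta)-\#E(\alpha,\beta)\geqslant\sum_M\big(1-\tau(\beta)+\xi(M)\big)\geqslant(1-\tau(\beta))\sum_M(1+\xi(M)).$$
By the table, each member of $S(\alpha^-,\beta)$ has exactly $q^m$ lower neighbors in $S(\alpha,\beta)$. The last sum therefore equals $\#S(\alpha^-,\beta)$. By (a) and (2.2), this is $w(\alpha^-,\beta)=w(\alpha,\beta)$. ∎

### 4.4. Rank three

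We now prove the second assertion of Theorem B for $n=3$. A module of type $(k,k',c)$ is a quotient of one of type $(k,k,c)$ by a submodule of length $k-k'$. By Remark 3.1, it suffices to take $\lambda=(k,k,c)$ and
$$r=k+x,\qquad 2x+1\leqslant c.$$
The case $k=1$ is that of a projective plane and is immediate, so we assume $k\geqslant2$.

Let $\mathcal A$ be the set of submodules with $\mu_1=k$. It is closed upward. Write $\mathcal A_r=\mathcal A\cap L_r$. We construct one flow from $\mathcal A_r$ and another from its complement.

**Lemma 4.5.** *If $x\geqslant0$, there is a flow from $\mathcal A_r$ in which each member of $\mathcal A_{r+1}$ receives at most $1-t^{x+2}$.*

*Proof.* We have $x+1\leqslant c$ and $x+1<k$. For $|\gamma|\leqslant x$, a submodule of type $(k,\gamma)$ has $U_h^2(\gamma)$ upper neighbors that add a box to column $h$ of $\gamma$. For $|\gamma|\leqslant x+1$, it has $qD_h(\gamma)$ lower neighbors that delete such a box. Hence the inclusion graphs between these types are biregular. By (2.2), the number of submodules of type $(k,\gamma)$ is a constant times $q^{-|\gamma|}f_2(\gamma)$.

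For $\gamma=(y-i,i)$, this last quantity is $t^{2i}+t^{2i+1}$ if $2i<y$, and $t^{2i}$ if $2i=y$. So for $y=x$ and $y=x+1$, the part $i$ of a uniformly random member of $\mathcal A_{k+y}$ is distributed as $\lfloor s_y/2\rfloor$, where $\Pr(s_y=s)$ is proportional to $t^s$ on $\{0,\dots,y\}$.

These laws satisfy
$$\Pr(s_x\geqslant h)\leqslant\Pr(s_{x+1}\geqslant h)\leqslant\Pr(s_x\geqslant h-1).$$
In the quantile coupling, therefore, $s_{x+1}-s_x\in\{0,1\}$, and the coupled types differ by one box. Spread $\#\mathcal A_r$ times the probability of each pair of types evenly over the corresponding edges. Each member of $\mathcal A_r$ then sends $1$, and each member of $\mathcal A_{r+1}$ receives
$$\frac{\#\mathcal A_r}{\#\mathcal A_{r+1}}=\frac{1-t^{x+1}}{1-t^{x+2}}\leqslant1-t^{x+1}(1-t)\leqslant1-t^{x+2}. \qquad∎$$

**Lemma 4.6.** *There is a flow from $L_r\setminus\mathcal A$ in which no submodule receives more than $1$, and a member of $\mathcal A_{r+1}$ of cotype $\kappa$ receives at most $t^{c-x+k-\kappa_1}$.*

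*Proof.* Write $G$ as the standard quotient of $\mathfrak o^3$, and let $\tilde M$ be the preimage of $M$. Let $T(M)$ be the image of $\pi^{-\nu_3}\tilde M$ in $\mathbb F_q^3$. It is a line exactly when $\nu_2>\nu_3$. In that case we call $M$ *bad* if $T(M)$ is the third coordinate axis, and *good* otherwise.

For two neighbors, one of the spaces $T$ contains the other, so they agree if both are lines. Members of $\mathcal A$ have $\nu_3=0$. When $\nu_3=0$, membership in $\mathcal A$ depends only on $T(M)$, and every good $M$ belongs to $\mathcal A$.

We need two facts about the case $\nu_2=\nu_3=i$. Choose a basis of $\mathfrak o^3$ in which $\tilde M=\langle\pi^{\nu_1}v_1,\pi^iv_2,\pi^iv_3\rangle$.

First, suppose that $i\geqslant1$. Adjoining $y_1\pi^{\nu_1-1}v_1+\pi^{i-1}(y_2v_2+y_3v_3)$, with $(y_2,y_3)$ nonzero modulo $\pi$, produces $q^2+q$ upper neighbors of cotype $(\nu_1,i,i-1)$. The line $T$ of such a neighbor determines $(y_2:y_3)$. So at least $q^2$ of them are good.

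Second, suppose that $\nu_1>i$. The lower neighbors of cotype $(\nu_1,i+1,i)$ have preimages containing $\pi^{\nu_1}v_1$. There are at most $q+1$ of them, and their lines $T$ are distinct. So at most one is bad.

Now let $M\in L_r\setminus\mathcal A$, and put $g=\nu_2-\nu_3$. Since $N-r>k$, we have $\nu_2>0$. Define the flow as follows, spreading each amount evenly.

- If $M$ is bad, it sends $1$ to its upper neighbors of cotype $(\nu_1,\nu_2-1,\nu_3)$. There are at least $q$ of these.
- If $M$ is good, then $\nu_3>0$. It sends $1-t^g$ to its upper neighbors of cotype $(\nu_1,\nu_2-1,\nu_3)$, and $t^g$ to its $q^2$ upper neighbors of cotype $(\nu_1,\nu_2,\nu_3-1)$.
- If $g=0$, it sends $1$ to its good upper neighbors of cotype $(\nu_1,\nu_2,\nu_3-1)$.

Let $M'\in L_{r+1}$ have cotype $\kappa$, and put $d=\kappa_2-\kappa_3$. If $d\geqslant1$, then by (2.1) it has at most $q$ senders of cotype $(\kappa_1,\kappa_2+1,\kappa_3)$, and at most one of cotype $(\kappa_1,\kappa_2,\kappa_3+1)$. A bad $M'$ receives mass only from the former, at most $1$ in all. A good $M'$ receives at most $1-t^{d+1}$ from the former and at most $t^{d+1}$ from the latter. If $d=0$, the second fact bounds the total by $t+qt(1-t)=1$.

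Finally, suppose that $M'\in\mathcal A$, so that $\kappa_3=0$. If $d\geqslant1$, its lower neighbors of cotype $(\kappa_1,\kappa_2+1,0)$ lie in $\mathcal A$ and send nothing. If $d=0$, only the bad lower neighbor can send mass. In both cases $M'$ receives at most $t^{\kappa_2+1}$, and $\kappa_2+1=c-x+k-\kappa_1$. ∎

*Proof of Theorem B in rank three.* If $x<0$, then $\mathcal A_r$ is empty and Lemma 4.6 suffices. Otherwise we add the two flows. A submodule can receive more than $1$ only if it lies in $\mathcal A$ and $c-x+k-\kappa_1\leqslant x+1$. This forces $c=2x+1$ and $\kappa_1=k$.

We may therefore assume that $c=2x+1$, so that $N=2r+1$. Let $H\subset L_r$ be defined by $\mu_1=\nu_1=k$. The module $\mathfrak o/\pi^k$ is both injective and projective over itself. Hence each member of $H$ takes the form
$$\mathfrak o/\pi^k\ \oplus\ 0\ \oplus\ \pi^{c-x}(\mathfrak o/\pi^c)$$
in a suitable decomposition of $G$. The same is true for $H^\perp$, with $x+1$ in place of $x$. So $H$ is an orbit and $H^\perp\subset\nabla H$.

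Only members of $H^\perp$ can receive more than $1$, and all their lower neighbors in $\mathcal A$ belong to $H$. Once the senders in $H$ are removed, no submodule receives more than $1$. Lemma 2.2 completes the proof. ∎

## 5. Chain Rings of Length Two

In this section we finish the proof of Theorem A. We first show that, in every rank, the matchings needed for the last two families in (1.1) come from those for the first.

**Proposition 5.1.** *Let $c$ be odd. Suppose that every level below the middle is matched for the shape $(k^{2m},c)$. Then the same holds for $(k+1,k^{2m-1},c)$ and, if $c<k$, for $(k^{2m-1},k-1,c)$.*

*Proof.* Both shapes have even size $N$, so we must match the levels $r\leqslant N/2-1$. For the second shape, use Remark 3.1 and the inequality $r+1<(N+1)/2$.

For the first shape, $G[\pi^k]$ and $G/\pi^kG$ both have type $(k^{2m},c)$ and length $N-1$. Match the submodules of $G[\pi^k]$ inside $G[\pi^k]$. Every other submodule contains $\pi^kG$, and we match it using $G/\pi^kG$. Its partner is again not contained in $G[\pi^k]$, so the two matchings have disjoint images. ∎

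**Theorem 5.2.** *Let $\lambda=(2^a,1^b)$. Then $L$ is Sperner if and only if $a=0$, or $b=0$, or $a+b$ is odd and either $a=1$ or $b\leqslant2$.*

The case $a=1$ is due to Landjev and Rogachev [5]. We include the easy homocyclic cases for completeness.

*Proof.* The listed shapes are exactly the balanced ones. By Theorem B and Proposition 5.1, it suffices to match the levels $r<N/2$ for $(1^n)$, $(2^n)$ and $(2^{2m},1)$, where $n=2m+1$.

For $(1^n)$ we have $\nu'_1-\mu'_1=n-2r>0$. For $(2^n)$ we have $\nu'_1=n-\mu'_2$, so $\nu'_1-\mu'_1=n-r>0$. In both cases, $M$ has at least as many upper neighbors as any one of them has lower neighbors. Spreading its mass evenly over all upper neighbors gives the required flow.

For $(2^{2m},1)$, the levels $r<2m$ are matched by Remark 3.1 applied to $(2^n)$. Let $r=2m$, and let $H$ be the set of submodules of type $(2^m)$. These are direct summands and form one orbit. The members of $H^\perp$ are summands of type $(2^m,1)$, so $H^\perp\subset\nabla H$.

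Let $M\in L_r$ have $d=\mu'_1$ generators. If $B_1=A_1$, then $\nu'_1=n-d$, so $M/\pi M\to G/\pi G$ is injective. Since $G[\pi]/\pi G$ is one-dimensional, $\mu$ then has at most one part equal to $1$. As $r$ is even, it follows that $M\in H$.

So if $M\notin H$, there are at least $q^{n-d}$ lines outside $B_1$. Let $M$ spread its mass evenly over them. A receiving submodule has type with columns $d$ and $r+1-d=n-d$. Its senders are lines in $A_2^*$, so there are at most $[n-d]<q^{n-d}$ of them, and it receives less than $1$. Lemma 2.2 shows that $L_r$ is matched. ∎
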